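# End spaces of graphs: a game without subbases, and the subspace and product problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Hausdorff space is the end space of a graph if and only if it has a σ-isolated network and Player II wins a clopen partition game of length ω. No subbase is assumed, and strategies need not be stationary. This corrects and strengthens a theorem of Aurichi, Boska, Giacopello and Magalhães Júnior. We deduce that the compact end spaces are exactly the zero-dimensional monotonically normal Eberlein compacta, and that a subspace of an end space is an end space exactly when its complement is a countable union of locally closed sets. We also determine when a product of two end spaces is an end space.

## 1. Introduction

All spaces are Hausdorff. An *end space* is a space homeomorphic to the end space of a graph. Diestel [D] asked for a topological characterization of these spaces.

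### Previous results

Kurkofka and Pitz [KP] proved that the end spaces are exactly the ray spaces of special trees. We use this theorem throughout.

A *clopen subbase* is a family of clopen sets which, together with their complements, form a subbase. It is *nested* if any two members are disjoint or comparable. It is *special* if it is nested, noetherian and σ-disjoint. Pitz [P] proved that the end spaces are the spaces with a hereditarily complete special subbase. He also showed that end spaces are Baire and monotonically normal, and that the compact ones are Eberlein.

Aurichi, Boska, Giacopello and Magalhães Júnior [ABGM] introduced the *end game* for a base $\mathcal B$ of clopen sets. In round $n<\omega$:

- Player I chooses a nonempty $U_n\in\mathcal B$, contained in a member of $\mathcal U_{n-1}$ if $n>0$;
- Player II chooses a partition $\mathcal U_n\subseteq\mathcal B$ of $U_n$.

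Player II wins if $\bigcap_nU_n$ can be written uniquely as $\{x\}\cup A$ with $A$ open and $x\notin A$. Their main result, Theorem 2.1, states that $X$ is an end space if and only if II has a stationary winning strategy for the base generated by some special subbase.

Duzi, Fernandes and Magalhães Júnior [DFM] then characterized ray spaces by a game of transfinite length. Their characterization of end spaces needs no subbase, but it requires a tree formed from the positions of the winning strategy to be special.

Which subspaces of an end space are end spaces was left open [ABGM, Question 4.6]. Positive answers have been given for open [KMP], closed [P], $G_\delta$ [ABGM] and scattered subspaces [DFM]. The metrizable case is settled in [ABGM], and subspaces of size less than $2^{\aleph_0}$ are settled in [DFM]. Both papers also give partial results on products.

### A correction

The winning condition of [ABGM] has to be changed, because their Theorem 2.1 fails as stated.

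**Example 1.** Let $Q\subseteq2^\omega$ be countable and dense. Let $X$ be the Michael line, obtained from $2^\omega$ by isolating every point outside $Q$. The cylinders and the isolated singletons form a special subbase. Each nonempty member $U$ of the generated base is a singleton or is open in $2^\omega$.

Let II answer a singleton $U$ by $\{U\}$, and any other $U$ by a partition into cylinders strictly smaller than $U$. This strategy is stationary. In every resulting play $\bigcap_nU_n$ is a singleton, so II wins with $A=\emptyset$.

However, $Q$ is closed in $X$ and is not Baire. By the results of [P] quoted above, $X$ is not an end space. ∎

The gap is in [ABGM, Proposition 2.11], where uniqueness is taken to imply that $x$ is not an interior point of the intersection. The $G_\delta$ theorem of [ABGM] depends on their Theorem 2.1, and Corollary C below gives an independent proof of it.

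### New results

A decreasing sequence $(U_n)$ of clopen sets *ends at* $x\in\bigcap_nU_n$ if $\bigcap_nU_n\setminus\{x\}$ has a partition $\mathcal A$ into clopen subsets of $X$ such that the sets
$$U_n\setminus\bigcup\mathcal F\qquad(n<\omega,\ \mathcal F\subseteq\mathcal A\text{ finite})$$
form a neighbourhood base at $x$. We allow $\mathcal A=\emptyset$. This condition is modelled on the standard neighbourhoods of a ray, and a similar condition occurs in [DFM].

Let $\mathsf E(X)$ be the game with the moves above, where $\mathcal B$ consists of all clopen sets and II wins if $(U_n)$ ends at some point. From now on, strategies may use the whole history of the play.

A family of sets is *isolated* if each point of its union has a neighbourhood meeting only one member. A *σ-isolated network* is a countable union of isolated families such that every open set is a union of members. All metrizable spaces have one, and so do all spaces with a special subbase (Section 3).

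**Theorem A.** *A space $X$ is an end space if and only if it has a σ-isolated network and II has a winning strategy in $\mathsf E(X)$.*

Compared with [ABGM], the subbase and stationarity are no longer needed. Compared with [DFM], the game has length ω and no condition is imposed on the winning strategy.

For spaces with a suitable compactification, much weaker winning conditions suffice. Call a compact space *tame* if it is zero-dimensional, monotonically normal and Eberlein. We consider two more games.

- $\mathsf W_{\mathcal B}(X)$ has the moves of the end game. Player II wins if some $U_n$ is a singleton or $\bigcap_nU_n$ is not open.
- In $\mathsf M(X)$, Players I and II alternately choose nonempty sets $S_0\supseteq S_0'\supseteq S_1\supseteq S_1'\supseteq\cdots$, with $S_n'$ relatively open in $S_n$. Player II wins if $\bigcap_n\overline{S_n'}\ne\emptyset$ in $X$. This is a variant of a game of Michael [M]; see also [TW].

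Call a set *σ-locally closed* if it is a countable union of sets $F\cap G$ with $F$ closed and $G$ open.

**Theorem B.** *Every space with a nested σ-disjoint clopen subbase, and in particular every end space, embeds in a tame compactum. For any subspace $X$ of a tame compactum $K$, the following are equivalent.*

1. *$X$ is an end space.*
2. *II has a winning strategy in $\mathsf W_{\mathcal B}(X)$ for some base $\mathcal B$ of clopen sets.*
3. *II has a winning strategy in $\mathsf M(X)$.*
4. *$K\setminus X$ is σ-locally closed in $K$.*

If $X$ has no isolated points, a play won by II in the game of [ABGM] is also won by II in $\mathsf W_{\mathcal B}(X)$. For such spaces, Theorem B therefore proves the sufficiency claimed in [ABGM], with any clopen base, any strategy, and no noetherian hypothesis.

**Corollary C.**

- (a) *A compact space is an end space if and only if it is zero-dimensional, monotonically normal and Eberlein.*
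- (b) *A subspace $Y$ of an end space $X$ is an end space if and only if $X\setminus Y$ is σ-locally closed in $X$.*
- (c) *A Borel subspace of an end space is an end space if and only if it contains no relatively closed copy of $\mathbb Q$.*

Part (b) answers [ABGM, Question 4.6] in full.

**Theorem D.** *The product of two nonempty end spaces is an end space if and only if one factor is discrete or both are metrizable. The same holds with "ray space" in place of "end space".*

This settles [ABGM, Question 5.9] for end spaces and ray spaces. It also answers the product question of [DFM] negatively.

### Notation

The empty space is trivial, and we ignore it. Members of partitions are nonempty. A set $B$ *decides* $C$ if $B\subseteq C$ or $B\cap C=\emptyset$. The union of an isolated family of locally closed sets is locally closed, since local closedness can be checked near each point of the set.

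A *tree* is a partial order with a least element in which the predecessors of each node are well ordered. It is *special* if it is a countable union of antichains. A *path* is a nonempty down-closed chain, and a *ray* is a path with no maximum. A *top* of a ray $r$ is a node whose set of strict predecessors is $r$. A ray may have many tops.

The path space $\mathcal P(T)$ is a closed subspace of $2^T$, and the *ray space* $\mathcal R(T)$ is its subspace of rays. In either space, $[t]$ denotes the clopen set of members containing $t$. A ray $r$ has a neighbourhood base in $\mathcal R(T)$ consisting of the sets
$$[t,F]=[t]\setminus\bigcup_{s\in F}[s],$$
where $t\in r$ and $F$ is a finite set of tops of $r$ [P, Lemma 2.1].

## 2. From a strategy to a special tree

**Lemma 2.** *Let $Z\subseteq\mathcal R(T)$ be the set of rays that have a top. If $Z$ has a σ-isolated network, then $T$ is special.*

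*Proof.* Let the network be $\bigcup_{n\ge1}\mathcal N_n$, with each $\mathcal N_n$ isolated. We define $n(t)<\omega$ and $f(t)<t$ for every node $t$ other than the root.

If $t$ has an immediate predecessor, let $f(t)$ be that predecessor and put $n(t)=0$. Otherwise $t$ is a top of some $r_t\in Z$. Choose $n(t)\geq 1$ and $N_t\in\mathcal N_{n(t)}$ with
$$r_t\in N_t\subseteq Z\setminus[t].$$
Then choose a basic neighbourhood $[f(t),F_t]$ of $r_t$ that meets no other member of $\mathcal N_{n(t)}$.

We claim that no two nodes $t<t'$ have the same values of both $n$ and $f$. They cannot be immediate successors of the same node, so both would be tops. Since $f(t')=f(t)\in r_t\subseteq r_{t'}$, we would have $r_t\in[f(t'),F_{t'}]$, and hence $N_t=N_{t'}$. This is impossible, because $r_{t'}\in[t]$.

We finish with the argument of Todorčević's pressing-down lemma for trees [T]. Iterating $f$ from any node reaches the root in finitely many steps. Colour $t$ by the finite sequence $(n(t),n(f(t)),\dots)$ obtained on the way. There are countably many colours.

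Suppose $t\le t'$ have the same colour, of length $k$. Then $f^k(t)=f^k(t')$ is the root, and $f^j(t)$ and $f^j(t')$ are comparable for each $j\le k$. The claim and downward induction on $j$ give $t=t'$. So the colour classes are antichains. ∎

**Proposition 3.** *If $X$ has a σ-isolated network and II has a winning strategy $\sigma$ in $\mathsf E(X)$, then $X$ is an end space.*

*Proof.* As in [ABGM], we iterate the strategy to build a tree. Its nodes $t$ have countable height and carry nonempty clopen labels $U_t$, which decrease weakly along chains. The root has label $X$.

Call $t_0<\dots<t_k$ *legal* if I may play $U_{t_0},\dots,U_{t_k}$ against $\sigma$. Only countably many legal sequences end in a given node $u$. When $u$ is created, list the replies of $\sigma$ to these sequences as $\mathcal U_{u,0},\mathcal U_{u,1},\dots$, allowing repetitions. Each reply is a clopen partition of $U_u$.

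*Successor step.* Let $t$ have height $\lambda+m$, where $m<\omega$ and $\lambda$ is zero or a limit. Consider the finitely many partitions $\mathcal U_{u,i}$ with $i\le m$ and with $u\le t$ of height at least $\lambda$. Take the common refinement of their traces on $U_t$. For each piece, give $t$ an immediate successor labelled by that piece.

A ray containing a node of height $\lambda+j$ contains nodes of all heights $\lambda+m$. Hence:

(∗) If $r$ is a ray, $u\in r$ and $i<\omega$, then $U_t$ lies in a member of $\mathcal U_{u,i}$ for all sufficiently high $t\in r$.

*Limit step.* Let $\lambda<\omega_1$ be a limit, and let $r$ be a ray of order type $\lambda$ in the tree built so far. By (∗), there is a cofinal sequence $t_0<t_1<\cdots$ in $r$ whose initial segments are all legal. Since $\sigma$ wins, $(U_{t_n})$ ends at a point $x_r$, with a partition $\mathcal A_r$. For each member of $\mathcal A_r$, give $r$ a top labelled by that member.

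Let $T$ be the resulting tree. Incomparable nodes have disjoint labels, as one sees at the first level where their chains of predecessors differ. For each countable ray $r$ we have the disjoint union
$$\bigcap_{t\in r}U_t=\{x_r\}\sqcup\bigsqcup_{s\text{ top of }r}U_s.\tag{1}$$
Moreover, the sets $U_t\setminus\bigcup_{s\in F}U_s$, with $t\in r$ and $F$ a finite set of tops of $r$, form a neighbourhood base at $x_r$.

A node outside $r$ is either incomparable with a node of $r$, or lies at or above a top of $r$. Therefore
$$x_r\in U_t\iff t\in r.\tag{2}$$
By (2), the map $r\mapsto x_r$ on countable rays is injective, and its inverse is continuous. By (2) and the neighbourhood bases above, the map itself is continuous. So it is an embedding into $X$.

Every ray with a top is countable, so Lemma 2 shows that $T$ is special. In particular, all its rays are countable.

Finally, let $x\in X$. The set $r=\{t:x\in U_t\}$ is a down-closed chain. It has no maximum, because the labels of the immediate successors of $t$ partition $U_t$. No top of $r$ has $x$ in its label, so $x=x_r$ by (1). Thus $X\cong\mathcal R(T)$, and $X$ is an end space. ∎

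The network hypothesis cannot be omitted. On $\omega_1+1$, let II split off final segments $(\alpha_n,\omega_1]$, with $\alpha_n$ strictly increasing, as long as $\omega_1\in U_n$. If this continues forever, the play ends at $\sup_n\alpha_n$. Otherwise the play enters a compact metrizable set, where II wins by shrinking diameters. But $\omega_1+1$ is not Eberlein, so it is not an end space.

## 3. Tame compacta

A space is *monotonically normal* if there is an operator $\mu$ assigning to each open $U$ and each $x\in U$ an open set $\mu(x,U)$, with $x\in\mu(x,U)\subseteq U$, such that
$$\mu(x,U)\cap\mu(y,V)\ne\emptyset\ \Longrightarrow\ x\in V\text{ or }y\in U.$$

By Rosenthal's theorem [R], a compact space is Eberlein if and only if it has a σ-point-finite separating family of open $F_\sigma$ sets. Here *separating* means that for any two distinct points, some member contains exactly one of them. In a zero-dimensional compactum every open $F_\sigma$ set is a countable union of clopen sets, so the family can be taken to consist of clopen sets.

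**Lemma 4.** *A space $X$ with a nested σ-disjoint clopen subbase $\mathcal N$ embeds densely in a tame compactum.*

*Proof.* Embed $X$ in $2^{\mathcal N}$ by characteristic functions, and let $K$ be its closure. Since $X$ is dense, the coordinate sets form a nested σ-disjoint clopen subbase of $K$, which we again call $\mathcal N$. So $K$ is zero-dimensional and Eberlein.

We may assume $\emptyset\notin\mathcal N$ and $K\in\mathcal N$. Write $\mathcal N$ as an increasing union of point-finite families $\mathcal N_n$, with $K\in\mathcal N_0$. Given an open $U$ and $x\in U$, choose $n$ and sets $N_i\in\mathcal N_n$ with
$$x\in N_0\setminus(N_1\cup\dots\cup N_k)\subseteq U.$$
By shrinking this neighbourhood, we may assume that $N_0$ is the smallest member of $\mathcal N_n$ containing $x$. We may also assume that each other $N_i$ is maximal among the members of $\mathcal N_n$ not containing $x$. Let $\mu(x,U)$ be this neighbourhood.

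Let $\mu(y,V)=N_0'\setminus(N_1'\cup\dots\cup N_l')$ be defined using $m$, where by symmetry $m\ge n$. Suppose $x\notin V$ and $y\notin U$.

If $y\in N_i$ for some $i\ge1$, then $N_0'\subseteq N_i$, so the two neighbourhoods are disjoint. Otherwise $y\notin N_0$. If $N_0$ meets $N_0'$, it follows that $N_0\subseteq N_0'$. Then $x\in N_j'$ for some $j\ge1$, and maximality of $N_j'$ gives $N_0\subseteq N_j'$. Again the neighbourhoods are disjoint. So $K$ is monotonically normal. ∎

**Lemma 5.** *If $T$ is special, then $\mathcal P(T)$ is tame and $\mathcal P(T)\setminus\mathcal R(T)$ is σ-locally closed.*

*Proof.* The sets $[t]$ form a nested σ-disjoint clopen subbase of the compact space $\mathcal P(T)$, so Lemma 4 applies. For an antichain $A$, the paths with maximum in $A$ form a discrete subspace, which is locally closed. Countably many such sets cover $\mathcal P(T)\setminus\mathcal R(T)$. ∎

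### Atoms

For the rest of this section, fix a tame compactum $K$ with operator $\mu$. Fix also a separating family $\mathcal C=\bigcup_n\mathcal C_n$ of clopen sets, where the $\mathcal C_n$ are increasing and point-finite. Then $K$ embeds in $2^{\mathcal C}$, so each clopen set is a finite Boolean combination of members of $\mathcal C$.

Put $\mathcal C(x)=\{C\in\mathcal C:x\in C\}$ and $\mathcal C_n(x)=\mathcal C(x)\cap\mathcal C_n$. The *$n$-atom* of $x$ is the closed set
$$a_n(x)=\{y\in K:\mathcal C_n(y)=\mathcal C_n(x)\},$$
and its *rank* is $|\mathcal C_n(x)|$. The sets $a_n(x)$ decrease to $\{x\}$. By compactness, each neighbourhood of $x$ contains one of them.

The open set $\bigcap\mathcal C_n(x)$, read as $K$ if the family is empty, contains $a_n(x)$ and meets no other $n$-atom of the same rank. So the $n$-atoms of a given rank form an isolated family. In particular, **every subspace of $K$ has a σ-isolated network**.

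### Consequences of monotone normality

**Lemma 6.** *Let $\mathcal V$ be a point-finite family of open subsets of $K$, and let $W$ be clopen. For all but finitely many $V\in\mathcal V$, every set $\mu(y,V)$ with $y\in V$ decides $W$.*

*Proof.* Suppose not. After replacing $W$ by its complement if necessary, there are distinct $V_i\in\mathcal V$ for $i<\omega$, and points
$$y_i\in V_i\cap W,\qquad z_i\in\mu(y_i,V_i)\setminus W.$$
Let $z\in K\setminus W$ be a cluster point of $(z_i)$. Infinitely many $z_i$ lie in $\mu(z,K\setminus W)$. For each such $i$, monotone normality gives $z\in V_i$, since $y_i\in W$. This contradicts point-finiteness. ∎

Let $\mathcal V$ be a σ-point-finite family of clopen sets. Call $\mathcal M\subseteq\mathcal V$ *saturated in $\mathcal V$* if $\mu(y,V)$ decides every member of $\mathcal M$ whenever $y\in V\in\mathcal V\setminus\mathcal M$.

Unions of saturated families are saturated. By Lemma 6, each $W\in\mathcal V$ has only countably many exceptional sets $V\in\mathcal V$. Closing off under these exceptions shows that every countable subfamily of $\mathcal V$ lies in a countable saturated one.

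**Lemma 7.** *Every open $O\subseteq K$ has a partition into clopen subsets of $K$.*

*Proof.* For each $n$ and each $n$-atom $a=a_n(x)\subseteq O$, choose a clopen set $V_{n,a}$ with
$$a\subseteq V_{n,a}\subseteq O\cap\bigcap\mathcal C_n(x).$$
These sets form a cover $\mathcal V$ of $O$. If $y\in V_{n,a}$, then $\mathcal C_n(x)\subseteq\mathcal C_n(y)$, which leaves finitely many possibilities for $a$ when $n$ and $y$ are fixed. So $\mathcal V$ is σ-point-finite.

If $\mathcal M$ is saturated in $\mathcal V$, then $O\setminus\bigcup\mathcal M$ is open. Indeed, given $y$ in this set, choose $V\in\mathcal V$ containing $y$. Then $V\notin\mathcal M$, so $\mu(y,V)$ misses every member of $\mathcal M$. It follows that $V\setminus\bigcup\mathcal M$ is clopen for every $V\in\mathcal V$.

Write $\mathcal V=\bigcup_{\alpha<\kappa}\mathcal M_\alpha$, with each $\mathcal M_\alpha=\{V^\alpha_j:j<\omega\}$ saturated. Let $H_\alpha$ be the union of all members of $\bigcup_{\beta<\alpha}\mathcal M_\beta$. The nonempty sets
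$$V^\alpha_j\setminus\Big(H_\alpha\cup\bigcup_{i<j}V^\alpha_i\Big)$$
form the required partition. ∎

For each clopen $B\subseteq K$, fix a countable family $\mathcal M(B)$, saturated in $\mathcal C$, such that $B$ is a finite Boolean combination of its members. For each $w\in K$, fix a countable family $\mathcal M(w)\supseteq\mathcal C(w)$, saturated in $\mathcal C$.

**Lemma 8.** *Let $B_0\supseteq B_1\supseteq\cdots$ be clopen subsets of $K$, and let $D\subseteq K$ meet every $B_n$. Suppose each member of*
$$\mathcal M=\bigcup_n\mathcal M(B_n)\cup\bigcup_{w\in D}\mathcal M(w)$$
*is decided by some $B_n$. Then there is $z\in\Phi:=\bigcap_nB_n$ such that $\Phi\setminus\{z\}$ is open and every sequence $w_n\in D\cap B_n$ converges to $z$.*

*Proof.* The set $\Phi$ is nonempty and decides every member of $\mathcal M$. Put $\mathcal E=\{C\in\mathcal M:\Phi\subseteq C\}$. Since each $B_n$ is a Boolean combination of members of $\mathcal M$,
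$$\Phi=\{y\in K:\mathcal C(y)\cap\mathcal M=\mathcal E\}.\tag{3}$$

Let $z$ be a cluster point of a sequence $w_n\in D\cap B_n$. Then $z\in\Phi$. Each $C\in\mathcal C\setminus\mathcal M$ is open and misses $D$, so $z\notin C$. Thus $\mathcal C(z)=\mathcal E$. This determines $z$ independently of the sequence and of the cluster point. By compactness, every such sequence converges to $z$.

Now let $y\in\Phi\setminus\{z\}$. Since $\mathcal C$ is separating, $y$ lies in some $C\in\mathcal C\setminus\mathcal M$. Since $\mathcal M$ is saturated, $\mu(y,C)$ decides every member of $\mathcal M$. So $\mu(y,C)\subseteq\Phi$ by (3), and $z\notin\mu(y,C)$. ∎

To apply Lemma 8 in a game, II uses the usual bookkeeping. In each round she *schedules* countably many clopen sets. She arranges that each becomes *due* in some later round, and that only finitely many are due in any one round.

## 4. Proofs of Theorems A and B

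**Proposition 9.** *If $K$ is tame, $X\subseteq K$, and $K\setminus X$ is σ-locally closed, then II has a winning strategy in $\mathsf E(X)$.*

*Proof.* Write $K\setminus X=\bigcup_{i<\omega}(F_i\cap G_i)$, with $F_i$ closed, $G_i$ open and $G_0=\emptyset$. Player II maintains clopen sets $K=B_0\supseteq B_1\supseteq\cdots$ with
$$B_{n+1}\cap X\subseteq U_n\subseteq B_n.$$

In round $n$, given $U_n\subseteq B_n$, she chooses an open $O_n\subseteq B_n$ with $O_n\cap X=U_n$. For each $i\le n$ she does the following.

- If $B_n\subseteq G_i$, she removes $F_i$ from $O_n$. This does not change $O_n\cap X$.
- Otherwise she picks $w_{n,i}\in B_n\setminus G_i$ and schedules the members of $\mathcal M(w_{n,i})$.

She also schedules the members of $\mathcal M(B_n)$. By Lemma 7 she partitions $O_n$ into clopen subsets of $K$, refined so that each piece decides all sets now due. She plays the nonempty traces of these pieces on $X$. The next move of I lies in exactly one piece, and this piece is $B_{n+1}$.

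Let $D$ be the set of all chosen points $w_{n,i}$. It meets each $B_n$, because $w_{n,0}$ is always defined. Let $z$ and $\Phi$ be given by Lemma 8.

We show that $z\in X$. Fix $i$. If $B_n\subseteq G_i$ for some $n\ge i$, then $z\in B_{n+1}\subseteq O_n$, so $z\notin F_i$. Otherwise $w_{n,i}$ is defined for all $n\ge i$, and these points converge to $z$, so $z\notin G_i$. In both cases $z\notin F_i\cap G_i$.

By Lemma 7, the open set $\Phi\setminus\{z\}$ has a partition $\mathcal A$ into clopen subsets of $K$. Let $O$ be an open neighbourhood of $z$ in $K$. The compact set $K\setminus O$ is covered by the sets $K\setminus B_n$ and the members of $\mathcal A$. Hence $B_n\setminus\bigcup\mathcal F\subseteq O$ for some $n$ and some finite $\mathcal F\subseteq\mathcal A$. Taking traces on $X$ shows that $(U_n)$ ends at $z$. ∎

**Proof of Theorem A.** Sufficiency is Proposition 3. Conversely, let $X=\mathcal R(T)$ with $T$ special. By Lemma 5, $X$ lies in a tame compactum and has σ-locally closed complement there. So $X$ has a σ-isolated network, and II wins $\mathsf E(X)$ by Proposition 9. ∎

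**Proof of Theorem B.** The embedding statement follows from Lemmas 4 and 5. Let $X\subseteq K$ with $K$ tame.

**(4)⇒(1).** Apply Propositions 9 and 3.

**(1)⇒(2).** Let $\mathcal B$ consist of all clopen subsets of $X$. Player II follows a winning strategy for $\mathsf E(X)$, refining each partition so that it has at least two pieces whenever $|U_n|\ge2$. Refining only restricts I's options, so the play still ends at some point $x$.

Suppose no $U_n$ is a singleton. Then the $U_n$ decrease strictly. Each neighbourhood of $x$ contains one of the nonempty sets $U_n\setminus\bigcap_mU_m$. So $\bigcap_mU_m$ is not open.

**(2)⇒(3).** Let $\sigma$ be a winning strategy in $\mathsf W_{\mathcal B}(X)$. Put $B_{-1}=K$ and $V_{-1}=X$. Suppose that in round $n$ of $\mathsf M(X)$, Player I plays $S_n\subseteq V_{n-1}$. Player II chooses:

- a point $x_n\in S_n$;
- a clopen $B_n\subseteq B_{n-1}$ that contains $x_n$, decides all sets now due, and satisfies $B_n\cap X\subseteq V_{n-1}$;
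- a set $U_n\in\mathcal B$ with $x_n\in U_n\subseteq B_n$.

She schedules the members of $\mathcal M(B_n)\cup\mathcal M(x_n)$. She lets $V_n$ be the member of $\sigma(U_0,\dots,U_n)$ containing $x_n$, and plays $S_n'=S_n\cap V_n$.

By Lemma 8, $x_n$ converges to some $z\in K$, and $\bigcap_nB_n\setminus\{z\}$ is open. If some $U_n$ is a singleton, then $(x_m)$ is eventually constant, so $z\in X$. Otherwise, since $\sigma$ wins, the set $\bigcap_nU_n=X\cap\bigcap_nB_n$ is not open in $X$. This again forces $z\in X$.

Since $x_m\in S_n'$ for all $m\ge n$, we have $z\in\bigcap_n\overline{S_n'}$. So II wins.

**(3)⇒(4).** Let $\mathsf M'$ be the game $\mathsf M(X)$ with the extra rule that $S_n$ must lie in an $n$-atom. We use only that II has a winning strategy $\tau$ in $\mathsf M'$.

We construct disjoint families $\mathcal D_n$ of locally closed subsets of $K$. Start with $\mathcal D_0=\{K\}$, and attach the empty position to $K$. For $n>0$, each $P\in\mathcal D_n$ will carry a position of $n$ full rounds that follows $\tau$ and has last move $P\cap X$. It will also carry an open set $G(P)\supseteq P$.

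Fix $P\in\mathcal D_n$ and an $n$-atom $a$. We choose open sets $G_\alpha\subseteq K$ by transfinite recursion, writing
$$R_\alpha=(P\cap a)\setminus\bigcup_{\beta<\alpha}G_\beta.$$
If $R_\alpha\cap X\neq\emptyset$, let I play $R_\alpha\cap X$ after the position of $P$. Choose $G_\alpha$ so that the reply of $\tau$ is $R_\alpha\cap G_\alpha\cap X$. Put $R_\alpha\cap G_\alpha$ into $\mathcal D_{n+1}$, with this extended position and with open set $G_\alpha$.

The sets $R_\alpha$ decrease strictly, so eventually $R_\alpha\cap X=\emptyset$. We stop there and call $R(P,a)=R_\alpha$ the *remainder*. It is locally closed and misses $X$. The set $P\cap a$ is the disjoint union of the remainder and the new pieces.

Suppose $z\in K$ lies in a member of every $\mathcal D_n$. The attached positions form a play following $\tau$ with $S_n'\subseteq a_n(z)$. The closed sets $a_n(z)$ have intersection $\{z\}$, and $\tau$ wins, so $z\in X$.

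Hence for each $z\in K\setminus X$ there are $n$ and sets $P_j\in\mathcal D_j$, for $j\le n$, such that $z\in P_n\subseteq\dots\subseteq P_0$ and $z\in R(P_n,a_n(z))$. Choose $m\ge n$ such that
$$a_m(z)\subseteq G(P_j)\qquad(1\le j\le n),$$
and say that $z$ has *type* $(n,m)$.

*Claim. Two points $z,z'$ of type $(n,m)$ in the same $m$-atom lie in the same remainder.*

We show by induction that their sets $P_j$ and $P_j'$ agree for $j\le n$. Suppose $P_j=P_j'$ and $j<n$. Then $P_{j+1}$ and $P_{j+1}'$ arise in the recursion for the same pair $(P_j,a_j(z))$, say at stages $\alpha$ and $\alpha'$. We have $z'\in a_m(z)\subseteq G_\alpha$ and $z'\in R_{\alpha'}$, so $\alpha'\le\alpha$. By symmetry $\alpha=\alpha'$. Finally $a_n(z)=a_n(z')$, which proves the claim.

For each $m$-atom $b$ containing a point of type $(n,m)$, let $L_{n,m,b}$ be the intersection of $b$ with this common remainder. These sets are locally closed, and their union is $K\setminus X$. For fixed $n$ and $m$, and a fixed rank of $b$, they form an isolated family, whose union is therefore locally closed. So $K\setminus X$ is σ-locally closed. ∎

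## 5. Proof of Corollary C

**(a)** A compact end space is tame by Lemma 4. Conversely, a tame compactum $K$ satisfies condition (4) of Theorem B with $X=K$.

**(b)** Embed $X$ in a tame compactum $K$. By Theorem B, $K\setminus X$ is σ-locally closed.

If $Y$ is an end space, then $K\setminus Y$ is σ-locally closed in $K$. So its trace $X\setminus Y$ is σ-locally closed in $X$.

Conversely, suppose $X\setminus Y=\bigcup_i(L_i\cap X)$, with each $L_i$ locally closed in $K$. Then $K\setminus Y=(K\setminus X)\cup\bigcup_iL_i$, and Theorem B shows that $Y$ is an end space.

**(c)** Closed subspaces of end spaces are end spaces and hence Baire. So the condition is necessary.

For sufficiency we use a Hurewicz-type construction. Let $Y$ be a Borel subspace of an end space $X$, and suppose $Y$ is not an end space. With $K$ as in (b), $Y$ is Borel in $K$.

Consider the game $\mathsf M'$ for $Y$. The atoms containing the moves $S_n$ decrease to a point $z\in K$. The closures of the moves in $K$ have intersection $\{z\}$, so II wins exactly when $z\in Y$. The first $n+1$ rounds determine $a_n(z)$, so $z$ depends continuously on the play.

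The payoff set is therefore Borel. By Martin's theorem, Borel games with moves from an arbitrary set are determined [K, Theorem 20.5]. By the proof of (3)⇒(4), Player II has no winning strategy. Hence I has a winning strategy $\rho$. No set played by $\rho$ has an isolated point, since II could reply with that singleton and win.

For $s\in\omega^{<\omega}$ we define positions that follow $\rho$ and end with a move $S_s$ of I. Let $S_\emptyset$ be the opening move. Given $S_s$, pick $x_s\in S_s$. Eberlein compacta are Fréchet–Urysohn, so there are distinct $y_k\in S_s\setminus\{x_s\}$ converging to $x_s$. Choose pairwise disjoint open sets $V_k\ni y_k$ in $K$ that miss $x_s$. Let $S_{s^\frown k}$ be the reply of $\rho$ when II plays $S_s\cap\mu(y_k,V_k)$.

Then $x_s\notin S_{s^\frown k}$, and Lemma 6 gives:

(†) Each neighbourhood of $x_s$ contains $S_{s^\frown k}$ for all but finitely many $k$.

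So the countable set $Q=\{x_s:s\in\omega^{<\omega}\}$ has no isolated points. It is metrizable, because only countably many members of $\mathcal C$ meet it. By Sierpiński's theorem, $Q\cong\mathbb Q$.

It remains to show that $Q$ is closed in $Y$. Put $Q_s=\{x_t:t\supseteq s\}\subseteq S_s$, and take closures in $K$. By (†),
$$\overline{Q_s}=\{x_s\}\cup\bigcup_k\overline{Q_{s^\frown k}}.$$
Thus each $y\in\overline Q\setminus Q$ lies in $\bigcap_n\overline{S_{b\restriction n}}$ for some $b\in\omega^\omega$. Player I wins the play along $b$, so $y\notin Y$. ∎

## 6. Products

**Lemma 10.** *A ray space $X=\mathcal R(T)$ with a σ-discrete network is a metrizable end space.*

*Proof.* By Lemma 2, $T$ is special, so $X$ is an end space. Since $X$ is regular and has a σ-discrete network, its closed sets are $G_\delta$.

Let $A\subseteq T$ be an antichain, and write
$$H=X\setminus\bigcup_{s\in A}[s]=\bigcap_kO_k$$
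with each $O_k$ open. Every nonempty $[s]$ with $s\in A$ belongs to one of the families
$$\mathcal F_k=\{[s]:s\in A,\ [s]\not\subseteq O_k\}.$$

We show that $\mathcal F_k$ is discrete. This is clear at points outside $H$. For $r\in H$, choose a basic neighbourhood $[t,F]\subseteq O_k$. Suppose $s\in A$ and $[s]$ meets $[t,F]$. Since $s\notin r$, the node $s$ lies above $t$ and is incomparable with every member of $F$. Hence $[s]\subseteq[t,F]\subseteq O_k$. So $[t,F]$ meets no member of $\mathcal F_k$.

Thus $X$ has a σ-discrete clopen subbase. Each discrete clopen family extends to a clopen partition by adding the complement of its union. So $X$ embeds in a countable product of discrete spaces, and it is metrizable. ∎

**Lemma 11.** *Every non-discrete ray space contains a copy of $\omega+1$.*

*Proof.* Let $r$ be a non-isolated ray. If $r$ has infinitely many tops $s_k$ with $[s_k]\ne\emptyset$, then any rays $r_k\in[s_k]$ converge to $r$.

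Otherwise, for each $t\in r$, the set $[t]$ contains a ray that does not include $r$. We can then choose $t_0<t_1<\cdots$ in $r$ and rays $r_k\in[t_k]\setminus[t_{k+1}]$. These distinct rays converge to the down-closure of $\{t_k:k<\omega\}$. ∎

**Proof of Theorem D.** We use the following known results.

- Ray spaces are monotonically normal [P], and monotone normality passes to subspaces.
- If $X\times(\omega+1)$ is monotonically normal, then $X$ is stratifiable [HLZ].
- Stratifiable spaces have σ-discrete networks (Heath; see [G, §5]).
- The metrizable end spaces are exactly the completely ultrametrizable spaces [P, Theorem 3.1].

Let $X$ and $Y$ be non-discrete ray spaces whose product is a ray space. By Lemma 11, $X\times(\omega+1)$ is monotonically normal. So $X$ has a σ-discrete network, and it is metrizable by Lemma 10. The same argument applies to $Y$. Since end spaces are ray spaces, this proves necessity in both statements.

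For sufficiency, suppose first that one factor is discrete. The product is then a topological sum of copies of the other factor $\mathcal R(T)$. It is the ray space of the tree obtained by placing copies of $T$ above a new root, and this tree is special if $T$ is.

If both factors are metrizable, they are end spaces by Lemma 10, and hence completely ultrametrizable. Their product is then completely ultrametrizable, so it is an end space. ∎

In [DFM, §6] it is asked whether $\mathcal R(T)\times\mathcal R(T')$ must be a ray space when all branches of both trees are countable and every ray has at most countably many tops. The answer is no. The Alexandroff duplicate of the Cantor set is the ray space of a tree of height $\omega\cdot2$ in which every ray has at most one top [P, §2]. It is not metrizable, so by Theorem D its square is not a ray space.
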